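\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}

\title[Optimal exponents for gradient estimates]{Optimal exponents for gradient estimates under integral Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs $(p,q)$ for which a uniformly local $L^q$ bound on the negative part of the Ricci curvature implies $\|\nabla u\|_{L^p}\le C(\|u\|_{L^p}+\|\Delta u\|_{L^p})$ on complete $n$-manifolds with a local Sobolev inequality. The bound need not be small, and every $q>1$ yields some $p>2$, even below the critical exponent $n/2$. The main step is an $L^{2q}$ estimate for the gradient of bounded functions, valid on every complete manifold. Without a Sobolev inequality, we obtain gradient estimates for a range of $p>2$ when $n\ge3$ and the negative part of the Ricci curvature has form bound less than $(n-1)/(n-2)$. Counterexamples show that the set of pairs $(p,q)$ and this threshold are optimal.
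\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\ge2$, and $\Delta=\Div\nabla$. For $1<p<\infty$, the \emph{$L^p$-gradient estimate} is the inequality
\begin{equation}\label{eq:GE}
\|\nabla u\|_{L^p(M)}\le C\big(\|u\|_{L^p(M)}+\|\Delta u\|_{L^p(M)}\big),\qquad u\in C_c^\infty(M).
\end{equation}
Coulhon and Duong \cite{CD03} proved that it always holds for $p\le2$. In that range even the Riesz transform is now known to be bounded \cite{CJLL}. For $p>2$, \eqref{eq:GE} holds if the Ricci curvature is bounded below \cite{Ba,CTT}, and it can fail otherwise \cite{MPV}.

To measure negative curvature in an integral sense, let $\rho=(\min\Ric)_-$ be the negative part of the lowest eigenvalue of the Ricci tensor, and set
\[
\|u\|^*_{q,B}=\Big(\fint_B|u|^q\Big)^{1/q},\qquad k(q,R)=\sup_{x\in M}R^2\|\rho\|^*_{q,B_R(x)}.
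\]
Marini, Pigola and Veronelli \cite{MPV} proved \eqref{eq:GE} for $p\le2q$ under two assumptions: $q>n/2$, and the Ricci curvature below a fixed constant has small $L^q$ averages on unit balls. With Meda \cite{MMPV} they reached all $p$ under a global $L^q$ bound with $q>n/2$, provided that the injectivity radius is positive.

The exponent $n/2$ also limits the other results we know. The pointwise estimates of Dai, Wei and Zhang \cite[Section 5]{DWZ} and of Wang, Wei and Zhang \cite{WWZ} replace smallness by a Sobolev inequality, and require $q>n/2$. The Lipschitz smoothing theorem of Braun and G\"uneysu \cite{BG} gives all $p$, by interpolation, when $\rho$ lies in the Kato class. Integral bounds lead to this class only for $q>n/2$; see \cite{RS}. The recent results on the Riesz transform for $p>2$ in \cite{CDLY,He} use pointwise information on the heat semigroup or on the curvature.

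Our aim is to find out what happens for every $q>1$. Given $\nu>2$, consider the local Sobolev inequality
\begin{equation}\label{eq:S}\tag{$S_\nu$}
\|\varphi\|^*_{\frac{2\nu}{\nu-2},B_R(x)}\le S\big(R\|\nabla\varphi\|^*_{2,B_R(x)}+\|\varphi\|^*_{2,B_R(x)}\big),
\end{equation}
required for one fixed radius $R$, all $x\in M$ and all $\varphi\in C_c^\infty(B_R(x))$. It allows collapsing. We call $(p,q)\in(1,\infty)^2$ \emph{$\nu$-admissible} in the following cases:
\begin{enumerate}[label=(\alph*)]
\item $q>\nu/2$;
\item $\nu/4<q\le\nu/2$ and $p\le2q$;
\item $q=\nu/4$ and $p<2q$;
\item $q<\nu/4$ and $p\le\dfrac{2(\nu-2q)}{\nu+2-4q}$.
\end{enumerate}
Each $q>1$ is admissible with some $p>2$.

\begin{mytheorem}\label{thm:main}
Suppose that $M$ satisfies \eqref{eq:S} and that $k(q,R)\le k_0<\infty$. If $(p,q)$ is $\nu$-admissible, then \eqref{eq:GE} holds with $C=C(n,\nu,p,q,S,k_0,R)$.
\end{mytheorem}

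\begin{remark}
On a noncompact manifold, the hypothesis of \cite{MPV} implies \eqref{eq:S} for some $R$, with $\nu=n$ (any $\nu>2$ if $n=2$). This follows from \cite[Theorem 1.1]{DWZ} after the change of scale in \cite[Section 2]{MPV}. Thus that setting falls under case (a), which is essentially known from the works cited above. The new cases are (b)--(d). For the pairing $q=p/2$ used in \cite{MPV}, the restriction $p>n$ becomes $p>n/2$.
\end{remark}

Moser iteration for $|\nabla u|$ is not available when $q\le\nu/2$. We use instead the following estimate, which needs no geometric hypothesis.

\begin{mytheorem}\label{thm:local}
Let $1<q<\infty$. If $u\in C^\infty(B_R(x))$ and $|u|\le m$, then
\[
\int_{B_{R/2}(x)}|\nabla u|^{2q}\le C\int_{B_R(x)}\Big(m^q|\Delta u|^q+m^{2q}\big(\rho^q+R^{-2q}\big)\Big),
\]
where $C$ depends only on $q$.
\end{mytheorem}

For $q\ge2$ we combine Bochner's formula with the integration by parts behind the Gagliardo--Nirenberg inequality. This argument breaks down for $q$ near $1$. So for $q<2$ we compare $u$, at each level $\lambda$ of its gradient, with the solution of a quasilinear equation whose flux is essentially bounded by $\lambda$, and we apply Bochner's formula to that flux. Estimating derivatives of the flux is an idea taken from Cianchi and Maz'ya \cite{CM}, and the comparison at each level is in the spirit of Caffarelli and Peral \cite{CP}. Cases (b)--(d) of Theorem \ref{thm:main} then follow by interpolation.

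The first of these arguments also gives a result in which only the curvature is restricted. Put
\[
\alpha=\frac{n-2}{n-1},\qquad \gamma_2=4,\qquad \gamma_n=\frac{n-1}{n-2}\quad(n\ge3).
\]

\begin{mytheorem}\label{thm:form}
Suppose that, for some $0<\gamma<\gamma_n$ and $K\ge0$,
\begin{equation}\label{eq:form}
\int_M\rho\,\varphi^2\le\gamma\int_M|\nabla\varphi|^2+K\int_M\varphi^2,\qquad\varphi\in C_c^\infty(M).
\end{equation}
If $1<p<2+\frac2\gamma\big(1+\sqrt{1-\alpha\gamma}\big)$, then there is $C=C(n,p,\gamma)$ such that
\[
\|\nabla u\|_{L^p}^2\le C\|u\|_{L^p}\big(\|\Delta u\|_{L^p}+K\|u\|_{L^p}\big),\qquad u\in C_c^\infty(M).
\]
\end{mytheorem}

\begin{remark}
If \eqref{eq:form} holds for every $\gamma>0$, with $K=K(\gamma)$, we get \eqref{eq:GE} for all $p<\infty$. This covers the Kato class \cite{Gu}. By H\"older's inequality it also covers the critical case $\rho\in L^{n/2}+L^\infty$, whenever $n\ge3$ and $W^{1,2}(M)\subset L^{2n/(n-2)}(M)$. The closest earlier results are those of Magniez \cite{Ma} and of Chen, Magniez and Ouhabaz \cite{CMO}. They bound the Riesz transform for some $p>2$ under a form bound less than $1$ on one-forms, assuming also volume doubling and Gaussian heat kernel bounds.
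\end{remark}

The second part of the paper concerns optimality.

\begin{mytheorem}\label{thm:counter}
Let $n\ge3$ and $p>2$. Each of the following is satisfied by some complete $n$-manifold on which \eqref{eq:GE} fails:
\begin{enumerate}[label=(\roman*)]
\item $(S_n)$ with $R=1$ and $k(q,1)<\infty$, for any given $q>1$ such that $(p,q)$ is not $n$-admissible;
\item \eqref{eq:form} for some $K$, for any given $\gamma>\gamma_n$;
\item $k(n/2,1)\le\varepsilon$, for any given $\varepsilon>0$;
\item $k(q,1)<\infty$, for any given $1<q<\infty$.
\end{enumerate}
\end{mytheorem}

By (i), the range in Theorem \ref{thm:main} is exact for $\nu=n$, endpoints included. By (iv), the Sobolev inequality cannot be dropped for any $q$. By (iii), smallness cannot replace it when $q\le n/2$. By (ii), the threshold $\gamma_n$ in Theorem \ref{thm:form} is optimal for $n\ge3$. We do not settle the case $\gamma=\gamma_n$, and we do not know the best range of $p$ for a fixed $\gamma<\gamma_n$.

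These results can be read in terms of the space $H^{2,p}(M)=\{u\in L^p:\Delta u\in L^p\}$. Estimate \eqref{eq:GE} implies $H^{2,p}(M)\subset W^{1,p}(M)$ by \cite[Section 2]{MPV}, and the converse follows from the closed graph theorem. Hence $(S_n)$ and $k(q,R)<\infty$ force this inclusion exactly when $(p,q)$ is $n$-admissible.

\section{$L^p$-gradient estimates}

We prove Theorems \ref{thm:local}, \ref{thm:form} and \ref{thm:main}, in this order. A \emph{cut-off} is a nonnegative, compactly supported Lipschitz function. We write $|E|=\vol(E)$. Two standard tools will be used several times.

\begin{remark}
Bochner's formula for a smooth vector field $X$ reads
\[
\Div\big(\nabla_XX-(\Div X)X\big)=\tr(\nabla X\circ\nabla X)-(\Div X)^2+\Ric(X,X).
\]
Hence, for every cut-off $\psi$,
\begin{multline}\label{eq:B}
\int\Big(\psi\tr(\nabla X\circ\nabla X)+\langle\nabla_XX,\nabla\psi\rangle\Big)\\
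\le\int\Big(\psi(\Div X)^2+\psi\rho|X|^2+\Div X\,\langle X,\nabla\psi\rangle\Big).
\end{multline}
\end{remark}

\begin{remark}\label{rmk:interp}
We recall the Marcinkiewicz theorem in the form due to Stein and Weiss; see \cite[Theorem 1.4.19]{Gr}. Let $r_0\ne r_1$ and $p_0\ne p_1$ belong to $(1,\infty)$. Let $T$ be a linear operator with $\|T1_E\|_{p_j}\le A|E|^{1/r_j}$ for $j=0,1$ and all sets $E$ of finite measure. For $0<\vartheta<1$ put
\[
\frac1r=\frac{1-\vartheta}{r_0}+\frac\vartheta{r_1},\qquad\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}.
\]
If $r\le p$, then $\|TF\|_p\le CA\|F\|_r$ for simple functions $F$, with $C$ depending only on the exponents. The operators we use are continuous on $L^2$, so the bound extends to $L^2\cap L^r$.
\end{remark}

The first lemma serves both Theorem \ref{thm:local} and Theorem \ref{thm:form}.

\begin{lemma}\label{lem:weighted}
Let $s>1$, $\gamma\ge0$ and $\kappa>0$ satisfy $s-\alpha-\gamma s^2/4\ge\kappa$. On an open subset of $M$, let $u$ be smooth with $|u|\le1$, let $\tau$ be positive and locally Lipschitz, and let $\chi$ be a cut-off. Set
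\[
W=\max\{|\nabla u|,\tau\},\qquad\varphi=\chi W^{s/2},\qquad Q=\int\big(\rho\varphi^2-\gamma|\nabla\varphi|^2\big).
\]
Then, with $C=C(s,\kappa)$,
\[
\int\chi^2W^{s+2}\le CQ_++C\int\chi^2\Big(W^{s-2}(\Delta u)^2+\tau^{s+2}+\tau^{s-2}|\nabla\tau|^2\Big)+C\int|\nabla\chi|^2W^s.
\]
\end{lemma}

\begin{proof}
Write $w=|\nabla u|$, $f=\Delta u$ and $a=\chi|f|+|\nabla\chi|W$, and note that $\gamma\le4$. Apply \eqref{eq:B} with $X=\nabla u$ and $\psi=\chi^2W^{s-2}$. We have $\nabla_XX=w\nabla w$ and
\[
\int\psi\rho w^2\le\int\rho\varphi^2\le Q+\gamma\int W^{s-2}\Big(\frac s2\chi|\nabla W|+a\Big)^2.
\]
Therefore
\begin{equation}\label{eq:Z}
\int\chi^2W^{s-2}Z\le Q+C\int W^{s-2}\Big(a^2+a\chi\big(|\nabla w|+|\nabla W|\big)\Big),
\end{equation}
where
\[
Z=|\Hess u|^2+(s-2)\frac wW\langle\nabla w,\nabla W\rangle-\frac{\gamma s^2}4|\nabla W|^2.
\]
On $\{w>\tau\}$ we have $W=w$. In an orthonormal frame with $e_1=\nabla u/w$, we have $|\nabla w|^2=\sum_ju_{1j}^2$ and the refined Kato inequality
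\[
|\Hess u|^2\ge u_{11}^2+2\sum_{j>1}u_{1j}^2+\frac{(f-u_{11})^2}{n-1}\ge(2-\alpha)|\nabla w|^2-2|f||\nabla w|.
\]
So $Z\ge\kappa|\nabla w|^2-2|f||\nabla w|$ on this set. Almost everywhere on $\{w\le\tau\}$ we have $W=\tau$, $\nabla W=\nabla\tau$ and $|\Hess u|\ge|\nabla w|$, whence $Z\ge\frac12|\nabla w|^2-C|\nabla\tau|^2$. By Young's inequality, \eqref{eq:Z} gives
\[
D:=\int\chi^2W^{s-2}|\nabla w|^2\le CQ_++C\int\big(W^{s-2}a^2+\chi^2\tau^{s-2}|\nabla\tau|^2\big).
\]
Next, since $|u|\le1$,
\begin{align*}
\int\chi^2w^{s+2}=-\int u\Div(\chi^2w^s\nabla u)&\le C\int\chi W^s\big(a+\chi|\nabla w|\big)\\
&\le\frac12\int\chi^2W^{s+2}+C\int W^{s-2}a^2+CD.
\end{align*}
The lemma follows because $W^{s+2}\le w^{s+2}+\tau^{s+2}$.
\end{proof}

The second lemma handles the exponents $1<q<2$.

\begin{lemma}\label{lem:level}
Let $u\in C^\infty(B_1(x))$ with $|u|\le1$. Let $\lambda\ge1$ and $\Phi_\lambda(t)=\min\{t^2,\lambda^2t\}$. Then, with an absolute constant $C$,
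\[
\lambda^2\int_{B_{1/2}(x)}(|\nabla u|-2\lambda)_+^2\le C\mathcal R,\qquad\mathcal R:=\int_{B_1(x)}\big(1+\Phi_\lambda(\rho)+\Phi_\lambda(|\Delta u|)\big).
\]
\end{lemma}

\begin{proof}
Write $w=|\nabla u|$, $f=\Delta u$ and $\Omega=B_{3/4}(x)$. For every cut-off $\psi$ in $B_1(x)$, integration by parts gives
\begin{equation}\label{eq:cacc}
\int\psi^2w^2\le4\int|\nabla\psi|^2+2\int\psi^2|f|.
\end{equation}
As $t\le1+\Phi_\lambda(t)$, it follows that $\int_\Omega w^2\le C\mathcal R$. Put $\mu=\delta\lambda^2$, where $\delta\in(0,1]$ is an absolute constant fixed in Step 3. Until then, constants do not depend on $\delta$.

\smallskip
\emph{Step 1: the comparison function.}
Fix a smooth, odd, bounded, increasing function $\beta$ which is concave on $[0,\infty)$, with $\beta(t)=t$ on $[0,2]$ and $\beta'(t)\ge ct^{-2}$ for $t\ge2$. Set
\[
\varepsilon=\big(1+\sup_\Omega\rho\big)^{-1},\qquad b(t)=(1-\varepsilon)\lambda\beta(t/\lambda)+\varepsilon t,\qquad\tilde f=\mu\beta(f/\mu).
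\]
Then $b(t)=t$ on $[0,2\lambda]$, and for $t>0$
\begin{equation}\label{eq:b}
\varepsilon\le b'(t)\le\frac{b(t)}t\le1,\qquad b(t)\le C\lambda+\varepsilon t,\qquad b(t)^2\le Ct^2b'(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:ftilde}
|\tilde f|\le\min\{|f|,C\mu\},\qquad\tilde f^2+\mu|f-\tilde f|\le C\Phi_\lambda(|f|).
\end{equation}
Let $v\in u+W_0^{1,2}(\Omega)$ minimize the convex, coercive functional
\[
\int_\Omega\Big(\int_0^{|\nabla v|}b(t)\,dt+\frac\mu2(v-u)^2+\tilde fv\Big).
\]
Write $y=|\nabla v|$, $X=b(y)\nabla v/y$ and $z=u-v$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\Div X=\tilde f-\mu z.
\end{equation}
Testing it with $(\pm v-L)_+$, where $L=1+\sup|\tilde f|/\mu$, gives $|v|\le L$. Thus $|v|+|z|\le C$. The equation is uniformly elliptic by \eqref{eq:b} and its data are smooth, so $v$ and $X$ are smooth in $\Omega$ \cite[Chapter 4]{LU}.

Let $e=\langle X,\nabla v\rangle=b(y)y$, so that $|X|^2\le e$ and $\varepsilon y^2\le e$. Testing \eqref{eq:EL} with $z$ gives $\int_\Omega(e+\mu z^2)=\int_\Omega(\langle X,\nabla u\rangle+\tilde fz)$. Hence
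\begin{equation}\label{eq:energy}
\int_\Omega e\le C\mathcal R.
\end{equation}

\smallskip
\emph{Step 2: Bochner's formula for $X$.}
Where $y>0$, choose an orthonormal frame with $e_1=\nabla v/y$. Put $a_1=b'(y)$ and $a_i=b(y)/y$ for $i>1$. Then $\langle\nabla_{e_j}X,e_i\rangle=a_iv_{ij}$, and
\[
\Sigma:=\tr(\nabla X\circ\nabla X)=\sum_{i,j}a_ia_jv_{ij}^2\ge0,\qquad\nabla_XX=b(y)\sum_ia_iv_{i1}e_i.
\]
By \eqref{eq:b} we have $|\nabla_XX|^2\le b(y)^3(yb'(y))^{-1}\Sigma$, and therefore
\begin{equation}\label{eq:XX}
|\nabla_XX|^2\le Ce\Sigma,\qquad|\langle\nabla_XX,X\rangle|\le|X|^2\Sigma^{1/2}.
\end{equation}
On $\{y<2\lambda\}$ we have $X=\nabla v$ and $\Sigma=|\Hess v|^2$. In particular $\Sigma\ge0$ and \eqref{eq:XX} also hold where $y=0$.

Fix a cut-off $\chi\le1$ in $\Omega$ with $\chi=1$ on $B_{1/2}(x)$ and $|\nabla\chi|^2\le C\chi$. From \eqref{eq:B} with $\psi=\chi^2$, together with \eqref{eq:energy} and \eqref{eq:XX}, we get
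\[
\int\chi^2\Sigma\le C\int\chi^2\big((\Div X)^2+\rho|X|^2\big)+C\mathcal R.
\]
Also $\int\chi^2|X|^4\le\int\chi^2|X|^2e=-\int v\Div(\chi^2|X|^2X)$. By \eqref{eq:energy}, \eqref{eq:XX} and Young's inequality, this gives
\[
\int\chi^2|X|^4\le C\int\chi^2\big((\Div X)^2+\Sigma\big)+C\mathcal R.
\]
We split the curvature term. On $\{\rho>\lambda^2\}$, \eqref{eq:b} and $\varepsilon\rho\le1$ give $\rho|X|^2\le C\Phi_\lambda(\rho)+2e$. On $\{\rho\le\lambda^2\}$ we have $\rho|X|^2\le\eta|X|^4+\eta^{-1}\Phi_\lambda(\rho)$ for every $\eta>0$. Choosing $\eta$ small and using \eqref{eq:ftilde} and \eqref{eq:EL}, we obtain
\begin{equation}\label{eq:J}
J:=\int\chi^2\big(\Sigma+|X|^4\big)\le C\mu^2\int\chi^2z^2+C\mathcal R.
\end{equation}
Let $\theta=\min\{1,(y/\lambda-1)_+\}$. It equals $1$ wherever $X\ne\nabla v$. Since $\lambda^2|\nabla\theta|^2\le\Sigma$ and $\lambda^4\theta^2\le|X|^4$ almost everywhere,
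\begin{equation}\label{eq:theta}
\int\chi^2\big(\lambda^2|\nabla\theta|^2+\lambda^4\theta^2\big)\le J.
\end{equation}

\smallskip
\emph{Step 3: comparison.}
Let $\zeta=\chi(1-\theta)$. Test $\Div(\nabla u-X)=f-\tilde f+\mu z$ with $\zeta^2z$. Since $\nabla u-X=\nabla z$ wherever $\zeta\ne0$,
\[
\int\zeta^2\Big(\frac12|\nabla z|^2+\mu z^2\Big)\le2\int z^2|\nabla\zeta|^2+C\int_\Omega|f-\tilde f|.
\]
Furthermore,
\[
2z^2|\nabla\zeta|^2\le C\chi^2|\nabla\theta|^2+C\zeta z^2\le C\chi^2|\nabla\theta|^2+\frac\mu2\zeta^2z^2+\frac C\mu.
\]
So \eqref{eq:ftilde} and \eqref{eq:theta} yield
\begin{equation}\label{eq:z}
\mu\int\zeta^2\big(|\nabla z|^2+\mu z^2\big)\le C\delta J+C\mathcal R.
\end{equation}
By \eqref{eq:theta} we also have $\mu^2\int\chi^2\theta^2z^2\le C\delta^2J$. As $\chi=\zeta+\chi\theta$, \eqref{eq:J} becomes $J\le C\delta J+C\mathcal R$. We now fix $\delta$ so small that $J\le C\mathcal R$.

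Finally, apply \eqref{eq:cacc} with $\psi=\chi\theta$. We have
\[
\theta^2|\nabla\chi|^2\le C\big(\lambda^2\chi^2\theta^2+\lambda^{-2}\big),\qquad\chi^2\theta^2|f|\le\lambda^2\chi^2\theta^2+\lambda^{-2}\Phi_\lambda(|f|).
\]
Hence \eqref{eq:theta} gives $\lambda^2\int\chi^2\theta^2w^2\le C\mathcal R$. The lemma follows from this bound, from \eqref{eq:z} and from the pointwise inequality
\[
w\le\theta w+(1-\theta)(|\nabla z|+y)\le\theta w+(1-\theta)|\nabla z|+2\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By scaling we may assume $R=m=1$.

Let $q\ge2$. Choose a cut-off $\eta\le1$ in $B_1(x)$ with $\eta=1$ on $B_{1/2}(x)$ and $|\nabla\eta|\le4$. Lemma \ref{lem:weighted} with $s=2q-2$, $\gamma=0$, $\kappa=1$, $\tau=1$ and $\chi=\eta^q$ gives
\[
\int(\eta W)^{2q}\le C\int_{B_1(x)}\Big((\eta W)^{2q-2}(\rho+1)+(\eta W)^{2q-4}(\Delta u)^2+1\Big).
\]
Young's inequality concludes this case.

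Let $1<q<2$. Multiply the inequality of Lemma \ref{lem:level} by $\lambda^{2q-5}$ and integrate over $\lambda\ge1$. On the left, $\int_1^\infty\lambda^{2q-3}(t-2\lambda)_+^2\,d\lambda\ge ct^{2q}$ for $t\ge8$. On the right, $\int_1^\infty\lambda^{2q-5}d\lambda$ is finite and
\[
\int_0^\infty\lambda^{2q-5}\Phi_\lambda(t)\,d\lambda=\Big(\frac1{2q-2}+\frac1{4-2q}\Big)t^q.
\]
The set $\{|\nabla u|<8\}$ contributes at most $C|B_1(x)|$, and the proof is complete.
\end{proof}

For Theorem \ref{thm:form} we use the heat semigroup $P_t=e^{t\Delta}$. By Stein's analyticity theorem \cite{St}, $\|\Delta^jP_1\|_{L^r\to L^r}\le C(j,r)$ for $j\ge0$ and $1<r<\infty$. We also need two known inequalities.

\begin{remark}
Let $1<s<\infty$ and let $h$ be smooth with $h,\Delta h\in L^s(M)$. Integrate $\Delta h$ against $\chi^2h\max\{|h|,\varepsilon\}^{s-2}$ and use Young's inequality. Let $\varepsilon\to0$, and then let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. This gives
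\begin{equation}\label{eq:Ls}
\int_{\{h\ne0\}}|h|^{s-2}|\nabla h|^2\le C(s)\|h\|_s^{s-1}\|\Delta h\|_s.
\end{equation}
H\"older's inequality then yields the estimate of \cite{CD03},
\begin{equation}\label{eq:CD}
\|\nabla h\|_s^2\le C(s)\|h\|_s\|\Delta h\|_s,\qquad1<s\le2.
\end{equation}
In Theorems \ref{thm:main} and \ref{thm:form} we may therefore assume $p>2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:form}]
The polynomial $s-\alpha-\gamma s^2/4$ is positive between its roots $s_\pm=\frac2\gamma(1\pm\sqrt{1-\alpha\gamma})$. We have $s_-\le2\alpha<2$, and $\gamma<\gamma_n$ implies $s_+>1$.

Suppose first that $K\le1$. Let $|E|<\infty$, $u=P_11_E$, $f=\Delta u$ and $w=|\nabla u|$. Then $0\le u\le1$, and $u$, $f$, $\Delta f$ have $L^r$ norms at most $C(r)|E|^{1/r}$ for $1<r<\infty$.

Let $\max\{1,s_-\}<s<s_+$. Apply Lemma \ref{lem:weighted} with $\tau=\max\{|f|,\varepsilon\}$. By \eqref{eq:form}, $Q\le\int\chi^2W^s$. Also $W^{s-2}f^2\le W^s$, and $\nabla\tau=0$ almost everywhere on $\{|f|\le\varepsilon\}$. Let $\varepsilon\to0$, and then let $\chi\uparrow1$ with $|\nabla\chi|\le1$. Using \eqref{eq:Ls} for $f$, we find
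\begin{equation}\label{eq:step}
\int_Mw^{s+2}\le C|E|+C\int_Mw^s.
\end{equation}
We claim that $\int w^s\le C|E|$. For $s\le2$ this follows from \eqref{eq:CD}. For $s>2$, \eqref{eq:step} holds for every exponent in $[2,s]$. Starting from $\int w^2\le C|E|$, we reach $s$ by finitely many applications of \eqref{eq:step} and of H\"older's inequality. This proves the claim, and so
\[
\|\nabla P_11_E\|_{s+2}\le C|E|^{1/(s+2)}.
\]
Choose $s$ with $p<s+2$. Since $\nabla P_1$ is bounded on $L^2$, Remark \ref{rmk:interp} shows that it is bounded on $L^p$, with norm at most $C(n,p,\gamma)$.

Now let $K$ be arbitrary. The metric $t^{-1}g$ satisfies \eqref{eq:form} with constants $\gamma$ and $Kt$. Hence $\|\nabla P_t\|_{L^p\to L^p}\le Ct^{-1/2}$ whenever $Kt\le1$. For $u\in C_c^\infty(M)$ and such $t$, the identity $u=P_tu-\int_0^tP_\sigma\Delta u\,d\sigma$ gives
\[
\|\nabla u\|_p\le C\big(t^{-1/2}\|u\|_p+t^{1/2}\|\Delta u\|_p\big).
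\]
If $u$ is not constant, take $t=\|u\|_p/(\|\Delta u\|_p+K\|u\|_p)$.
\end{proof}

We turn to Theorem \ref{thm:main}, and rescale so that $R=1$.

\begin{remark}\label{rmk:sobolev}
Let $B=B_1(x)$, and take all norms with respect to the measure $\vol/|B|$. Let $\Delta_B$ be the Dirichlet Laplacian of $B$. Inequality \eqref{eq:S} has the following standard consequences \cite{SC}, with constants depending on $\nu$ and $S$:
\begin{enumerate}[label=(\arabic*)]
\item $|B_r(x)|\ge cr^\nu|B|$ for $0<r\le1$;
\item $\sup_{B_{1/2}(x)}h\le C\|h\|_2$ for every nonnegative subharmonic $h$ on $B$;
\item $\|e^{t(\Delta_B-1)}\|_{L^r\to L^\infty}\le Ct^{-\nu/(2r)}$ for $t>0$ and $1\le r\le\infty$.
\end{enumerate}
Let $G=(1-\Delta_B)^{-1}$. Integrating (3) in $t$ gives
\begin{equation}\label{eq:G}
\|GF\|_\infty\le C\|F\|_\infty^{1-2/\nu}\|F\|_1^{2/\nu},\qquad\|GF\|_\infty\le C(r)\|F\|_r\quad(r>\nu/2).
\end{equation}
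By (1), $|B_1(x')|\le C|B_1(x)|$ if $d(x,x')\le1/2$, and hence also if $d(x,x')\le1$. So Fubini's theorem and (1) give, for every measurable $\Psi\ge0$ and $1/4\le r\le1$,
\begin{equation}\label{eq:average}
C^{-1}\int_M\Psi\le\int_M\Big(\frac1{|B_1(x)|}\int_{B_r(x)}\Psi\Big)dx\le C\int_M\Psi.
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of Remark \ref{rmk:sobolev}.

Suppose $q>\nu/2$, so that $2q'<2\nu/(\nu-2)$ for $q'=q/(q-1)$. Let $\varphi\in C_c^\infty(M)$, and let $\eta$ be as in the proof of Theorem \ref{thm:local}. By H\"older's inequality and \eqref{eq:S}, for every $\varepsilon>0$,
\[
\fint_B\rho\,\eta^2\varphi^2\le k_0\|\eta\varphi\|_{2q'}^2\le\varepsilon\fint_B|\nabla\varphi|^2+C_\varepsilon\fint_B\varphi^2.
\]
Integrating in $x$ and using \eqref{eq:average}, we obtain \eqref{eq:form} with arbitrarily small $\gamma$. Theorem \ref{thm:form} then gives every $p$.

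From now on $q\le\nu/2$ and $2<p\le2q$. By \eqref{eq:average}, it suffices to prove
\begin{equation}\label{eq:goal}
\|1_{B_{1/4}(x)}\nabla u\|_p\le C\big(\|u\|_p+\|\Delta u\|_p\big)
\end{equation}
for the normalized norms on $B$. Theorem \ref{thm:local} on $B_{1/2}(x)$ shows that a smooth function $h$ with $|h|\le m$ on that ball satisfies
\begin{equation}\label{eq:normalized}
\|1_{B_{1/4}(x)}\nabla h\|_{2q}^2\le Cm\big(m+\|h-\Delta h\|_q\big).
\end{equation}
Write $u=GF+h$ on $B$, with $F=u-\Delta u$. Then $\Delta h=h$, so $|h|$ is subharmonic, and $\|h\|_2\le\|u\|_2+\|F\|_2$. By Remark \ref{rmk:sobolev}(2) and \eqref{eq:normalized}, the contribution of $h$ is bounded by the right-hand side of \eqref{eq:goal}. It remains to show that $TF=1_{B_{1/4}(x)}\nabla GF$ satisfies $\|TF\|_p\le C\|F\|_p$.

If $p=2q$, admissibility gives $p>\nu/2$. The bound then follows from \eqref{eq:normalized} and the second inequality in \eqref{eq:G}.

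Let $p<2q$. For smooth $0\le F\le1$ we have $\|F\|_q\le\|F\|_1^{1/q}\le\|F\|_1^{2/\nu}$. So \eqref{eq:G} and \eqref{eq:normalized} give $\|TF\|_{2q}\le C\|F\|_1^{2/\nu}$. By approximation in $L^2$ and Fatou's lemma,
\[
\|T1_E\|_{2q}\le C\|1_E\|_{\nu/2}\qquad\text{for measurable }E\subset B.
\]
On the other hand, the energy identity for $GF$ and \eqref{eq:S} give $\|TF\|_2\le C\|F\|_{2\nu/(\nu+2)}$. We apply Remark \ref{rmk:interp} with
\[
\vartheta=\frac{q(p-2)}{p(q-1)},\qquad\frac1p=\frac{1-\vartheta}2+\frac\vartheta{2q},\qquad\frac1r=(1-\vartheta)\Big(\frac12+\frac1\nu\Big)+\frac{2\vartheta}\nu.
\]
The condition $r\le p$ is equivalent to $\vartheta(\nu-2q)\le2q$. For $q\ge\nu/4$ this holds because $\vartheta<1$. For $q<\nu/4$ it reads $p(\nu+2-4q)\le2(\nu-2q)$, which is (d). Hence $\|TF\|_p\le C\|F\|_r\le C\|F\|_p$.
\end{proof}

\section{Counterexamples}

This section proves Theorem \ref{thm:counter}. Parts (i)--(iii) join flat manifolds by small necks. A single neck is the classical obstruction to the boundedness of the Riesz transform \cite{CD99}. The fact that necks are compatible with a spectral Ricci bound when $\gamma>\frac{n-1}{n-2}$ is due to Antonelli and Xu \cite{AX}. Examples with small $L^{n/2}$ norm of $\rho$ appear in \cite{Au}, and collapsed warped products like those in (iv) go back to \cite{Ga,Ya}.

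\subsection*{The model neck}
Let $\omega:\R\to\R$ be smooth and nondecreasing, with $\omega(t)=t$ for $t\le1/2$ and $\omega(t)=1$ for $t\ge1$. For $\sigma>0$, let $h$ solve
\[
h''=\frac\sigma{2h}\,\omega'(1+\sigma\log h),\qquad h(0)=e^{-1/\sigma},\qquad h'(0)=0.
\]
Then $h$ is even and convex, and $(h')^2=\omega(1+\sigma\log h)\le1$. Give $\R\times\mathbb S^{n-1}$ the metric $dr^2+h(r)^2g_{\mathbb S^{n-1}}$. The region $\{h\ge1\}$ consists of two copies of $\R^n\setminus B_1(0)$, on which $h$ is the distance from the origin. We call $\{h\le1\}$ the neck.

The Ricci eigenvalues are $-(n-1)h''/h$ and $-h''/h+(n-2)(1-(h')^2)/h^2$. Hence $\rho=(n-1)h''/h$, which vanishes outside the neck, and
\begin{equation}\label{eq:neck}
\Delta h^{2-n}=-\alpha\rho\,h^{2-n},\qquad\int\rho^{n/2}=c(n)\int_\R(hh'')^{\frac n2-1}h''\,dr\le C(n)\sigma^{\frac n2-1}.
\end{equation}
The function $H(r)=\int_0^rh^{1-n}\big/\int_0^\infty h^{1-n}$ is odd and harmonic. On $\{h\ge1\}$, $1-|H|$ is a constant multiple of $h^{2-n}$. Below, constants may depend on $\sigma$ unless written $C(n)$.

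\subsection*{Clusters of necks}
Take two copies of $\R^n$, called the upper and the lower sheet, and a cube of side $\delta\le1$. Divide the cube into $N=\ell^n$ cubes of side $d=\delta/\ell$, with centres $x_i$, and let $\epsilon\le d/10$. Remove the balls $B_\epsilon(x_i)$ from both sheets, and join each pair of boundary spheres by a neck scaled by $\epsilon$. We call this a \emph{cluster}. Let $h_i$ and $H_i$ be the functions $h$ and $H$ transplanted to the $i$-th neck and its surroundings. Let $\zeta_i$ be a smooth radial cut-off, equal to $1$ on that neck and up to distance $d/5$ from $x_i$, and vanishing beyond distance $2d/5$. We take $0\le\zeta_i\le1$ and $|\nabla^j\zeta_i|\le Cd^{-j}$.

Let $M$ be obtained by inserting a sequence of clusters whose centres are at least $10n$ apart. Then $M$ is complete, and we claim that it satisfies $(S_n)$. Each half of $M$ is uniformly bi-Lipschitz to $\R^n$ minus the balls $B_{\epsilon/2}(x_i)$. A function on this domain extends across each hole, with Dirichlet energy controlled by its energy on $B_\epsilon(x_i)\setminus B_{\epsilon/2}(x_i)$. The constant is independent of $\epsilon$ by scaling, and these annuli are disjoint. So the Euclidean Sobolev inequality gives $\|\varphi\|_{2n/(n-2)}\le C\|\nabla\varphi\|_2$ on $C_c^\infty(M)$. This bounds the volume of unit balls from below, and projection to $\R^n$ bounds it from above. The claim follows.

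A cluster contributes $CN\epsilon^{n-2q}$ to $\int\rho^q$. Thus $k(q,1)<\infty$ as soon as $N\epsilon^{n-2q}\le1$ for every cluster.

Consider now one cluster, centred at the origin. Let $U\in C_c^\infty(B_{3n}(0))$ be equal to a constant $\Lambda>0$ on the cube, and extend it by $\Lambda$ to the necks. On the upper half of $M$ set
\[
u=U-\Lambda\sum_i\zeta_i(1-H_i),
\]
and extend $u$ to the lower half as an odd function. Near the $i$-th neck $u=\Lambda H_i$. So $u\in C_c^\infty(M)$, and $u$ is harmonic on the necks. Moreover $|\Delta(\zeta_i(1-H_i))|\le C\epsilon^{n-2}d^{-n}=CN\epsilon^{n-2}\delta^{-n}$ on the upper half. Therefore
\begin{equation}\label{eq:test}
\begin{gathered}
\|u\|_p+\|\Delta u\|_p\le C\big(\|U\|_p+\|\Delta U\|_p+\Lambda N\epsilon^{n-2}\delta^{\frac np-n}\big),\\
\|\nabla u\|_p^p\ge c\Lambda^pN\epsilon^{n-p}.
\end{gathered}
\end{equation}
Estimate \eqref{eq:GE} fails on $M$ if the quotient $\|\nabla u\|_p/(\|u\|_p+\|\Delta u\|_p)$ is unbounded along the sequence of clusters. Fix $U_0\in C_c^\infty(B_2(0))$ with $U_0=1$ on $B_1(0)$.

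\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
If $q=n/2$, then $p>n$. Take $\delta=N=1$ and $U=U_0(\cdot/n)$, and let $\epsilon\to0$. By \eqref{eq:test} the quotient is unbounded.

Let $q<n/2$. Define $\epsilon$ by $N\epsilon^{n-2q}=1$, so that $\epsilon\to0$ as $\ell\to\infty$. Then
\[
N\epsilon^{n-p}=\epsilon^{2q-p},\qquad N\epsilon^{n-2}=\epsilon^{2q-2},\qquad(\epsilon/d)^n=\epsilon^{2q}\delta^{-n}.
\]
Three cases cover all the remaining pairs. In each of them $\epsilon/d\to0$ as $\ell\to\infty$, so the clusters are well defined.

\emph{Case $p>2q$.} Take $\delta=1$ and $U=U_0(\cdot/n)$. Then $\|u\|_p+\|\Delta u\|_p\le C$, while $\|\nabla u\|_p^p\ge c\epsilon^{2q-p}\to\infty$.

\emph{Case $p=2q=n/2$.} Take $U=\sum_{j=1}^Jj^{-1}U_0(2^j\cdot)$ and $\delta=2^{-J}/n$, so that $\Lambda=\sum_{j=1}^Jj^{-1}$. The Laplacians of the summands have disjoint supports. Hence $\|\Delta U\|_p^p=C\sum_{j=1}^Jj^{-p}$ and $\|U\|_p$ are bounded independently of $J$. For each $J$ choose $\ell$ so large that $\Lambda\epsilon^{2q-2}\delta^{n/p-n}\le1$. The quotient is then at least $c\Lambda$, which tends to infinity with $J$.

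\emph{Case $q<n/4$ and $p(n+2-4q)>2(n-2q)$.} Define $\delta$ by $\delta^{n-2}=\epsilon^{2q-2}$, and take $U=U_0(\cdot/(n\delta))$. Here $(\epsilon/d)^n=(\epsilon/\delta)^2\to0$. By \eqref{eq:test}, $\|u\|_p+\|\Delta u\|_p\le C\delta^{n/p-2}$. The $p$-th power of the quotient is thus at least
\[
c\,\epsilon^{2q-p}\delta^{2p-n}=c\,\epsilon^{\frac{2(n-2q)-p(n+2-4q)}{n-2}}\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Use clusters with $\delta=1$, $N\epsilon^{n-2}=1$ and $\ell\to\infty$, and take $U=U_0(\cdot/n)$. By \eqref{eq:test}, $\|u\|_p+\|\Delta u\|_p\le C$ and $\|\nabla u\|_p^p\ge c\epsilon^{2-p}$. So \eqref{eq:GE} fails.

To verify \eqref{eq:form}, let $A=(\alpha\gamma-1)^{-1}>0$ and $\Psi=1+A\sum_i\zeta_ih_i^{2-n}$, where the sum runs over all necks. On the $i$-th neck $h_i\le1$, so \eqref{eq:neck} gives
\[
-\gamma\Delta\Psi=(1+A)\rho\,h_i^{2-n}\ge\rho\Psi.
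\]
Outside the necks $\rho=0$ and $|\Delta\Psi|\le CA\epsilon^{n-2}d^{-n}=CA$. Since $\Psi\ge1$, there is $K$ such that $(\rho-K)\Psi\le-\gamma\Delta\Psi$ on $M$. Multiplying by $\varphi^2/\Psi$ and integrating by parts gives \eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(iii)]
Choose a sequence of points of $\R^n$ at mutual distances at least $10$. At each of them attach a flat torus $\R^n/d\mathbb Z^n$ through one neck scaled by $\epsilon$, where $\epsilon^{n-2}=d^n$ and $d\to0$ along the sequence. Given $\sigma$, take all $d$ so small that $\epsilon\le d/10$ and that each torus together with its neck has diameter at most $1/10$. Then every unit ball has volume at least $1/C(n)$ and meets at most one neck. By \eqref{eq:neck} and scale invariance, $k(n/2,1)^{n/2}\le C(n)\sigma^{n/2-1}$. Fix $\sigma$ so small that $k(n/2,1)\le\varepsilon$.

Consider one neck, oriented so that $H>0$ on the side of the torus, with cut-off $\zeta$ as above. Set $u=1-\frac12\zeta(1-H)$ on that side and $u=\frac12\zeta(1+H)$ on the other. Then $u$ is smooth, $|u|+|\Delta u|\le C$, and the support of $u$ has volume at most $Cd^n$. But $\|\nabla u\|_p^p\ge c\epsilon^{n-p}=cd^n\epsilon^{2-p}$, so \eqref{eq:GE} fails.
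\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(iv)]
Let $T$ be a flat $(n-1)$-torus of diameter at most $1/4$. Give $M=\R\times T$ the complete metric $dr^2+h(r)^2g_T$, where now $0<h\le1$, and $h=1$ outside the intervals $[10j-\frac14,10j+\frac14]$. Unit balls have volume bounded below, and
\[
\rho\le C(n)\big(|h''|/h+(h'/h)^2\big).
\]
We describe $h$ on one interval, translated to $[-\frac14,\frac14]$.

For small $t>0$, choose a smooth even function $A$ with $t\le A\le1$. We require $A=t$ within distance $t$ of $\pm\frac1{16}$, and $A=1$ at distance at least $2t$ from these points. Fix an integer $b\ge2q$ and a smooth $\eta:\R\to[0,1]$ with $\eta=0$ for $|r|\le\frac18$ and $\eta=1$ for $|r|\ge\frac14$. For $0<\epsilon\le1/2$ set
\[
h=\epsilon A^{1/(n-1)}+(1-\epsilon)\eta^b.
\]
For $|r|\ge\frac18$ we have $\rho\le Ch^{-2/b}$, so $\rho^qh^{n-1}\le C$ independently of $t$ and $\epsilon$. For $|r|\le\frac18$, $\rho$ does not depend on $\epsilon$, so we can choose $\epsilon=\epsilon(t)$ such that $\rho^qh^{n-1}\le1$. Use $t=t_j\to0$ on the $j$-th interval. Then $k(q,1)<\infty$.

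Fix an odd function $\psi\in C_c^\infty(-\frac18,\frac18)$ equal to $1$ near $-\frac1{16}$, and let $u(r)=\int_{-\infty}^r\psi/A$. For small $t$, the function $u$ is supported in $(-\frac18,\frac18)$, it satisfies $|u|\le C$, and $\Delta u=(Au')'/A=\psi'$. Hence
\[
\|u\|_p^p+\|\Delta u\|_p^p\le C\epsilon^{n-1},\qquad\|\nabla u\|_p^p\ge c\,\epsilon^{n-1}t^{2-p}.
\]
Since $t_j\to0$, estimate \eqref{eq:GE} fails.
\end{proof}

\end{document}
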